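\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Parametrizations of co-c.e.\ spheres and manifolds]{Parametrizations of co-c.e.\ spheres and manifolds in computable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which oracle is needed to compute a homeomorphism from a closed PL manifold onto a co-computably enumerable copy of it, and how hard it is to recognize such a copy. Using controlled topology and higher-dimensional knots we show that the exact answers are $\emptyset'$ and $\Pi^0_3$ in dimensions $2$ and $3$, and $\emptyset''$ and $\Pi^0_4$ in dimensions $5$ and higher. For copies given as computable Polish spaces the exact answers are $\emptyset''$ and $\Pi^0_4$ in every dimension $n\geq 2$. The copies of any closed topological manifold of dimension $n\geq2$ form a $\mathbf{\Pi}^0_3$-complete subset of the hyperspace of the Hilbert cube.
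\end{abstract}

\maketitle

\section{Introduction}

A compact subset of a computable metric space is \textit{co-computably enumerable (co-c.e.)} if an algorithm can exhaust its complement by open balls. It is \textit{computable} if an algorithm can approximate it by finite sets to any prescribed precision. The first property is weaker than the second, but topology can close the gap. Miller \cite{Mi} proved that co-c.e.\ spheres in Euclidean space are computable. Iljazovi\'c extended this to locally computable metric spaces \cite{Il11} and to closed manifolds \cite{Il13}, and Amir and Hoyrup \cite{AH} developed a general theory of the phenomenon.

These theorems locate a co-c.e.\ sphere, but they do not exhibit it as a sphere. Indeed, a computable sphere need not have a computable parametrization \cite{Mi}. So, for a closed manifold $M$, two questions remain. Which oracle computes a homeomorphism from $M$ onto a given copy? And how hard is it to decide whether a given set is a copy of $M$? On its face the statement
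\begin{equation}\label{eq:main}
X\mbox{ is homeomorphic to }M
\end{equation}
is only $\Sigma^1_1$. The following is known.
\begin{enumerate}[(i)]
\item In the hyperspace of the Hilbert cube, (\ref{eq:main}) defines a Borel set \cite{RN}. For the circle this set is $\mathbf{\Pi}^0_3$-complete (Camerlo, Darji and Marcone \cite{CDM}).
\item If $M$ is a closed surface and $X$ is a computable Polish space, then (\ref{eq:main}) is arithmetical, and when it holds there is an arithmetical homeomorphism (Harrison-Trainor and Melnikov \cite{HM}).
\item In the same setting (\ref{eq:main}) is $\Pi^0_4$-complete for the circle (Harrison-Trainor and Haydar \cite{HH}).
\end{enumerate}
To our knowledge, no arithmetical bound was available for any manifold of dimension greater than two.

We obtain such bounds in all dimensions. Let $M$ be a closed PL manifold of dimension $n\geq 2$, for instance the $n$-sphere. We prove the following.
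\begin{enumerate}[(i)]
\item Each co-c.e.\ copy of $M$ in a locally computable metric space has a $\emptyset''$-computable parametrization. If $n\leq 3$, then $\emptyset'$ suffices and is necessary. If $n\geq 5$, then $\emptyset''$ is necessary.
\item For co-c.e.\ sets, (\ref{eq:main}) is $\Pi^0_3$-complete if $n\leq 3$ and $\Pi^0_4$-complete if $n\geq 5$.
\item For computable Polish spaces, $\emptyset''$ is necessary and sufficient, and (\ref{eq:main}) is $\Pi^0_4$-complete, for every $n\geq2$.
\item In the hyperspace of the Hilbert cube, (\ref{eq:main}) is $\mathbf{\Pi}^0_3$-complete for every $n\geq2$, even if $M$ has no PL structure.
\end{enumerate}
By (iv), the additional jump in (i) and (ii) is invisible to the Borel hierarchy. It comes from the word problem for groups. For $n=4$ we do not determine which of the two values in (i) and (ii) is the correct one.

We treat the topology first. In Section \ref{sec:inverse} we show that a self-map of $M$ with an approximate right inverse is close to a homeomorphism, with a linear estimate. Here we rely on the theorems of Chapman and Ferry \cite{CF} and of Edwards and Kirby \cite{EK}. In Section \ref{sec:tubes} we construct copies of $M$ containing thin tubes, inside which a word problem decides whether a small loop bounds a small disc. In Section \ref{sec:comp} we turn these facts into Theorems \ref{thm:param}--\ref{thm:borel}, which are the statements (i)--(iv).

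\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{Il11}. In a metric space, $B(x,r)$ and $\widehat B(x,r)$ are the open and the closed ball. The distance between two maps is the supremum distance. Maps are continuous unless we say otherwise. We write $B^k$, $S^k$ and $I^k$ for the unit ball, sphere and cube.

A \textbf{computable metric space} is a metric space with a dense sequence $(\alpha_i)$ such that the numbers $d(\alpha_i,\alpha_j)$ are uniformly computable. Its \textbf{rational balls} are the balls $B(\alpha_i,q)$ with $q>0$ rational. A closed set is \textbf{co-c.e.} if its complement is the union of a c.e.\ family of rational balls. It is \textbf{computable} if, in addition, the family of rational balls which meet it is c.e. A compact set is \textbf{semicomputable} if its finite covers by rational balls can be enumerated. A space is \textbf{locally computable} if each compact set lies in a set which is both computable and semicomputable.

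In a locally computable space each compact co-c.e.\ set $X$ is semicomputable. To see this, take a semicomputable $K\supseteq X$. A finite family covers $X$ if and only if it covers $K$ together with finitely many of the balls enumerated for the complement of $X$.

Let $Q=[0,1]^{\N}$ be the Hilbert cube. The formula
\[
\iota(x)=(\min\{1,d(x,\alpha_i)\})_{i\in\N}
\]
embeds any computable metric space in $Q$. Both $\iota$ and its inverse are computable, and $\iota$ takes semicomputable sets to co-c.e.\ sets. A \textbf{name} of a compact set $X\subseteq Q$ is an enumeration of rational balls whose union is $Q\setminus X$. From a name we can semidecide $X\subseteq U$ and $X\times X\subseteq U$ for effectively open sets $U$. Let $X_e$ be the set named by the $e$-th c.e.\ set $W_e$.

A \textbf{computable Polish space} is a complete computable metric space. If $e$ is an index of a computable pseudometric on $\N$, which is a $\Pi^0_2$ condition, let $P_e$ be the associated complete metric space.

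By a \textbf{closed manifold} we mean a compact connected manifold without boundary, of dimension $n\geq 2$. We regard it as a subset $M\subseteq\R^m$ with the maximum metric, and we fix a retraction $p:\Omega\to M$ of a compact polyhedral neighborhood. If $M$ is a PL manifold, we take $M$, $\Omega$ and $p$ to be PL with rational data. A \textbf{parametrization} of $X$ is a homeomorphism $M\to X$. The round sphere is computably homeomorphic to $\partial I^{n+1}$, so it is covered by these conventions.

PL homeomorphisms of compact polyhedra are bi-Lipschitz. Hence for a closed PL manifold there are an integer $\lambda\geq1$ and a rational $r_*>0$ with the following property. Each $x\in M$ has a $\lambda$-bi-Lipschitz chart $\chi_x$, with $\chi_x(x)=0$, whose domain and image contain the balls of radius $r_*$ about $x$ and $0$. In particular,
\begin{equation}\label{eq:contract}
\widehat B(x,r)\mbox{ contracts in }\widehat B(x,\lambda^2r)\mbox{ whenever }\lambda r<r_*.
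\end{equation}

The lower bounds will be based on families $F=(F_k)_{k\in\N}$ of subsets of $\N$. A \textbf{bound} for $F$ is a function $b$ such that $F_k\subseteq[0,b(k)]$ for all $k$.

\begin{lem}\label{lem:families}\hfill
\begin{enumerate}[\rm(1)]
\item The statement ``all $F_k$ are finite'' is $\Pi^0_3$-hard for uniformly decidable families and $\Pi^0_4$-hard for uniformly co-c.e.\ families. As a subset of $2^{\N\times\N}$ it is $\mathbf{\Pi}^0_3$-complete.
\item There is a uniformly decidable family of finite sets each bound for which computes $\emptyset'$.
\item There is a uniformly co-c.e.\ family of finite sets each bound for which computes $\emptyset''$.
\end{enumerate}
\end{lem}
\begin{proof}
Finiteness of a decidable set is $\Sigma^0_2$-complete and cofiniteness of a c.e.\ set is $\Sigma^0_3$-complete \cite{So}. Together with \cite[23.A]{Kec} this gives (1). For (2), let $F_k$ consist of the stage, if there is one, at which $k$ enters $\emptyset'$.

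For (3), let $F_k$ consist of the least $s$, if there is one, such that $W_{k,s}=W_k$. If $b$ is a bound, then $W_k=W_{k,b(k)}$ whenever $W_k$ is finite. Applying this to sets with at most one element, we compute $\emptyset'$ from $b$. With $\emptyset'$ we then decide whether $W_k=W_{k,b(k)}$, that is, whether $W_k$ is finite.
\end{proof}

\section{Approximate inverses and homeomorphisms}\label{sec:inverse}

To construct a homeomorphism $X\to M$ by successive approximation, we have to tell whether a given map $f:X\to M$ is close to one. Suppose it is, and suppose that $f$ is close to a composition $X\to M\xrightarrow{\varphi}M$. Then $\varphi$ has an approximate right inverse. This consequence no longer mentions $X$, and the purpose of this section is to show that it loses no information.

For a map $\varphi:M\to M$ let
\[
\Delta(\varphi)=\inf_h d(\varphi,h),\qquad \rho(\varphi)=\inf_g d(\varphi g,\id),
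\]
where $h$ ranges over the homeomorphisms of $M$ and $g$ over all maps $M\to M$. Neither number changes when $\varphi$ is precomposed with a homeomorphism.

We use the following case of the $\alpha$-approximation theorem. It is due to Chapman and Ferry \cite{CF} for $n\geq5$, to Au \cite{Au} and to Ferry and Weinberger \cite{FW} for $n=4$, and to Jakobsche \cite{J2,J3} for $n=2,3$. In dimension $3$ it also uses the Poincar\'e conjecture, proved by Perelman.

\begin{thm}\label{thm:alpha}
Let $M$ be a closed manifold. For each $\eps>0$ there is $\alpha>0$ with the following property. Let $\varphi,g:M\to M$. Suppose there is a homotopy $\varphi g\simeq\id$ whose tracks have diameter less than $\alpha$, and a homotopy $g\varphi\simeq\id$ whose tracks are sent by $\varphi$ to sets of diameter less than $\alpha$. Then $\Delta(\varphi)<\eps$. \qed
\end{thm}

The next proposition is a form of Ferry's results on small dominations \cite{Fe}. We give a proof which is valid in all dimensions.

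\begin{prop}\label{prop:dom}
Let $M$ be a closed manifold. For each $\eps>0$ there is $\delta>0$ such that $\rho(\varphi)<\delta$ implies $\Delta(\varphi)<\eps$.
\end{prop}
\begin{proof}
Take $\alpha$ from Theorem \ref{thm:alpha} and suppose $d(\varphi g,\id)<\delta$. All conditions that we impose on $\delta$ will depend only on $M$ and $\alpha$. Since $M$ is a compact ANR, the first homotopy in Theorem \ref{thm:alpha} exists if $\delta$ is small. We construct the second.

\emph{Step 1.} Since $g^*\varphi^*=\id$, both maps induce automorphisms of the finite ring $H^*(M;\Z/2)$. The class $w_1$ is determined by Wu's formula $Sq^1x=w_1x$, $x\in H^{n-1}$, so both maps preserve it. They therefore act on $H_n(M;\mathcal O)\cong\Z$, where $\mathcal O$ is the orientation system, and their composition acts as $\pm1$. Thus $g_*[M]=\pm[M]$. In particular $g$ is onto.

Let $U\subseteq M$ be open and let $V=g^{-1}(U)$. The proper map $g:V\to U$ satisfies $g_*(g^*a\cap[V])=\pm a\cap[U]$ in locally finite homology. By Poincar\'e duality,
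\begin{equation}\label{eq:inj}
g^*:H^k(U;L)\to H^k(V;g^*L)\mbox{ is injective for each local system }L.
\end{equation}

\emph{Step 2.} Call an inclusion of open sets $U\subseteq U'$ \textbf{trivial} if $U$ lies in one component of $U'$ and the restriction $H^k(U';L)\to H^k(U;L)$ vanishes for all $k\geq1$ and all local systems $L$. Put $P(x,r)=\varphi^{-1}(B(x,r))$.

Given $t>0$, choose $r<t/4$ such that each $B(x,2r)$ contracts in $B(x,t/2)$, and let $\delta<r$. The set $V=g^{-1}(P(x,r))$ lies in $B(x,2r)$, and $g(B(x,t/2))\subseteq P(x,t)$. Hence $g:V\to P(x,t)$ is null-homotopic. As $g(V)=P(x,r)$, it follows from (\ref{eq:inj}) that $P(x,r)\subseteq P(x,t)$ is trivial.

\emph{Step 3.} Let $U_1\subseteq\dots\subseteq U_{m+1}$ be trivial inclusions. Let $Y$ be the component of $U_{m+1}$ containing $U_m$, and let $Y\langle k\rangle$ be its $k$-connected cover.

Put $\pi=\pi_1(Y)$, and let $J$ be the kernel of the augmentation $\Z[\pi]\to\Z$. The coboundary of $1\in H^0(Y;\Z)$ in $H^1(Y;J)$ vanishes on $U_m$. So the image in $\pi$ of the fundamental group of any component of $U_m$ fixes an element of $\Z[\pi]$ of augmentation $1$. This image acts freely on the basis $\pi$, so it is finite and its order divides $1$. Hence $U_m\to Y$ lifts to $Y\langle1\rangle$.

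If $U_{m+1-k}\to Y$ lifts to $Y\langle k\rangle$, where $k<m$, then the obstruction to lifting it to $Y\langle k+1\rangle$ lies in $H^{k+1}(U_{m+1-k};\pi_{k+1}Y)$. It vanishes on $U_{m-k}$. By induction $U_1\to Y$ lifts to $Y\langle m\rangle$. Applying Step 2 $m$ times, we obtain:
\begin{quote}
$(*)$ for each $t>0$ there is $r\in(0,t)$ such that, if $\delta<r$, every map $S^k\to P(x,r)$ with $k\leq m$ extends to a map $B^{k+1}\to P(x,t)$.
\end{quote}

\emph{Step 4.} Put $t_m=\alpha/3$. For $k=m,\dots,0$ let $r_k$ be given by $(*)$ for $t_k$, and put $t_{k-1}=r_k/2$. Let $\delta<t_{-1}$. Triangulate $\Omega$ so that $\diam\varphi p(\sigma)<\delta$ for each simplex $\sigma$, and pick $x_\sigma\in\varphi p(\sigma)$.

We construct a homotopy from $p$ to $g\varphi p$ which maps $\sigma\times I$ into $P(x_\sigma,t_k)$, where $k=\dim\sigma$. By induction on $k$, it is already defined on the $k$-sphere $\partial(\sigma\times I)$ and maps it into $P(x_\sigma,t_{k-1}+\delta)\subseteq P(x_\sigma,r_k)$. So $(*)$ extends it. Its restriction to $M\times I$ is the required homotopy.
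\end{proof}

For algorithms we need to know how $\delta$ depends on $\eps$. We will use the following form of the deformation theorem \cite[Theorem 5.1]{EK}.

\begin{thm}\label{thm:EK}
Let $K\subseteq U\subseteq\R^n$, with $K$ compact and $U$ open. For each $\eps>0$ there is $\delta>0$ such that every embedding $U\to\R^n$ which is $\delta$-close to the inclusion agrees on $K$ with a homeomorphism of $\R^n$ which is $\eps$-close to the identity and has compact support in $U$. \qed
\end{thm}

Linear estimates of the following kind are familiar in controlled topology. The gluing in the proof follows the method of Cheeger and Kister \cite{CK}.

\begin{prop}\label{prop:linear}
For each closed PL manifold $M$ there is an integer $C$ such that $\Delta(\varphi)\leq C\rho(\varphi)$ for all $\varphi:M\to M$.
\end{prop}
\begin{proof}
It is enough to find $r_1,\delta>0$ such that
\begin{equation}\label{eq:improve}
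r\leq r_1,\quad\Delta(\varphi)<r,\quad\rho(\varphi)<\delta r\quad\Longrightarrow\quad\Delta(\varphi)\leq r/4 .
\end{equation}
Indeed, if $0<\Delta(\varphi)\leq r_1/2$, then (\ref{eq:improve}) with $r=2\Delta(\varphi)$ gives $\rho(\varphi)\geq2\delta\Delta(\varphi)$. If $\Delta(\varphi)>r_1/2$, then $\rho(\varphi)$ is bounded away from $0$ by Proposition \ref{prop:dom}, while $\Delta(\varphi)\leq\diam M$.

Replace $d$ by $d/r$ and $\chi_x$ by $\chi=\chi_x/r$. These charts are still $\lambda$-bi-Lipschitz, and they contain balls as large as we wish if $r_1$ is small. No constant below depends on $r$ or $x$. After precomposing $\varphi$ with a homeomorphism, we may assume that $d(\varphi,\id)<1$ and $d(\varphi g,\id)<\delta<1$. Then $d(g,\id)<2$.

\emph{Step 1. Let $0<\eps<1$. If $\delta$ and $r_1$ are small, then for each $x$ there is an embedding $s_x:B(x,10)\to M$ such that $d(\varphi s_x,\id)<\eps$ and the image of $s_x$ contains $B(x,6)$.}

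Let $R\geq6\lambda$. Let $\xi:\R^n\to[0,1]$ be a map equal to $1$ for $|y|\leq2R$ and to $0$ for $|y|\geq3R$. Define
\[
\hat\varphi=\id+\xi\cdot(\chi\varphi\chi^{-1}-\id),\qquad \hat g=\id+\xi\cdot(\chi g\chi^{-1}-\id).
\]
These are self-maps of $S^n=\R^n\cup\{\infty\}$, equal to the identity for $|y|\geq3R$. The map $\hat\varphi\hat g$ moves points with $|y|\leq R$ by at most $\lambda\delta$, and all other points of $\R^n$ by at most $3\lambda$. In the chordal metric it is therefore as close to the identity as we wish, once $R$ is large and $\delta$ is small.

By Proposition \ref{prop:dom} for $S^n$, we get a homeomorphism $u$ of $S^n$ so close to $\hat\varphi$ that $|u(z)-\hat\varphi(z)|<\eps/\lambda$ whenever one of the points $u(z)$, $\hat\varphi(z)$ has norm at most $10\lambda$. Such a point $z$ has norm at most $12\lambda\leq 2R$, so $\hat\varphi(z)=\chi\varphi\chi^{-1}(z)$. Hence $s_x=\chi^{-1}u^{-1}\chi$ satisfies $d(\varphi s_x,\id)<\eps$ on $B(x,10)$. If $y\in B(x,6)$, then $\chi^{-1}u\chi(y)$ lies in $B(x,8)$, and $s_x$ maps it to $y$.

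\emph{Step 2. For all $\mu,\eps\in(0,1]$ there is $\nu>0$ with the following property. Let $A\subseteq B(x,3)$, and let $v$ be an embedding of the $\mu$-neighborhood of $A$ in $M$ which is $\nu$-close to the inclusion. Then $v$ agrees on $A$ with a homeomorphism of $M$ which is $\eps$-close to the identity.}

Fix a grid in $\R^n$ whose cubes have diameter less than $\mu/(3\lambda)$. Let $K$ be the union of the closed cubes meeting $\chi(A)$, and let $U$ be the interior of the union of those meeting $K$. Then $\chi^{-1}(U)$ lies in the domain of $v$. Only finitely many pairs $(K,U)$ arise in this way, so the claim follows from Theorem \ref{thm:EK}.

\emph{Step 3.} Choose a maximal subset of $M$ whose points are at mutual distance at least $1$. The number of its points in a ball of radius $20$ is less than some $q$ depending only on $\lambda$ and $n$. So it splits into classes $\Lambda_1,\dots,\Lambda_q$, in each of which distances are at least $20$. Put
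\[
c_t=2-t/q,\qquad U_t=\bigcup\{B(x,c_t)\mid x\in\Lambda_1\cup\dots\cup\Lambda_t\}.
\]
Then $U_0=\emptyset$ and $U_q=M$. Let $\eps_q=1/4$. Going downwards, choose $0<\eps_t<\eps_{t+1}/2$ so that $\nu=2\eps_t$ works in Step 2 for $\mu=1/q$ and $\eps=\eps_{t+1}/2$. Apply Step 1 with $\eps=\eps_0$. This fixes $\delta$ and $r_1$.

We construct embeddings $s^t:U_t\to M$ with $d(\varphi s^t,\id)<\eps_t$. Suppose $s^t$ is given. Let $U'$ be the union of the balls $B(x,c_{t+1})$ with $x\in\Lambda_1\cup\dots\cup\Lambda_t$. For $x\in\Lambda_{t+1}$ put $A_x=U'\cap B(x,3)$. The $1/q$-neighborhood of $A_x$ lies in $U_t\cap B(x,4)$, and $s^t$ maps it into $B(x,6)$. So $v=s_x^{-1}s^t$ is defined there, and
\[
d(v,\id)\leq d(v,\varphi s_xv)+d(\varphi s^t,\id)<2\eps_t.
\]
Let $\theta_x$ be the homeomorphism which Step 2 provides for $v$. Define $s^{t+1}=s^t$ on $U'$, and $s^{t+1}=s_x\theta_x$ on $B(x,c_{t+1})$ for $x\in\Lambda_{t+1}$. The definitions agree on overlaps, and $d(\varphi s^{t+1},\id)<\eps_{t+1}$.

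By this estimate, two points with the same image under $s^{t+1}$ are at distance less than $1$. So they both lie in $U'$, or they both lie in one set $A_x\cup B(x,c_{t+1})$. The map $s^{t+1}$ is injective on each of these sets, hence it is injective.

By invariance of domain $s^q$ is a homeomorphism of $M$. It satisfies $d(\varphi,(s^q)^{-1})<1/4$, which is (\ref{eq:improve}).
\end{proof}

\section{Profiles and knotted tubes}\label{sec:tubes}

We now construct sets which are difficult to parametrize. We will distort $M$ inside long thin tubes. In a thin tube only the lengthwise coordinate matters, so the distortion is described by one function.

A \textbf{profile} is a rational PL function $\psi:I^n\to[0,1]$ which equals the first coordinate $x_1$ on $\partial I^n$. Let $0<\eps\leq1/4$ be rational.
\begin{itemize}
\item The profile $\psi$ is \textbf{$\eps$-straight} if there is a homeomorphism $u$ of $I^n$, fixed on $\partial I^n$, such that $|\psi u-x_1|\leq\eps$.
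\item It is \textbf{$\eps$-obstructed} if there are $i\in\{0,1\}$, a map $\gamma:S^i\to I^n$ and a compact set $Z\subseteq\Int I^n$ such that $\psi\gamma\leq\eps$, $\psi\geq1/2$ on $Z$, and $\gamma$ is not null-homotopic in $(I^n/\partial I^n)\setminus Z$.
\end{itemize}

Here is a simple obstructed profile. Let $Z$ be the boundary of $[1/4,3/4]^n$. Effectively in $\eps$, choose a profile $\psi_\eps$ which equals $1/2$ on $Z$, equals $\eps$ at the center of the cube, and maps $\Int I^n$ into $(0,1)$. We call it the \textbf{$\eps$-fold}. The center and the origin form a $0$-sphere which shows that $\psi_\eps$ is $\eps$-obstructed.

In high dimensions one can construct a profile without knowing whether it is straight or obstructed. The construction nests copies of $S^{n-2}\times D^2$, as solid tori are nested in the Whitehead continuum. The use of knot groups with unsolvable word problem comes from \cite{NW,GGS}. We need three standard facts of PL topology (see \cite{RS,Hu}).
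\begin{enumerate}[(a)]
\item Any two PL discs of full dimension in the interior of a connected PL manifold are ambient isotopic, with compact support.
\item If $Y'\subseteq Y$ are PL $n$-balls and $Y'\cap\partial Y$ is an $(n-1)$-disc, then $\cl(Y\setminus Y')$ is a PL ball.
\item In a PL manifold of dimension at least $4$, proper PL arcs which are homotopic relative to their endpoints are ambient isotopic, with compact support, and so are their regular neighborhoods.
\end{enumerate}

\begin{prop}\label{prop:knot}
Let $n\geq5$. From $e\in\N$ and $\eps$ we can compute a profile which is $\eps$-straight if $e\in\emptyset'$ and $\eps$-obstructed if $e\notin\emptyset'$.
\end{prop}
\begin{proof}
\emph{The group.} By the Novikov--Boone theorem there are a finitely presented group $G$ and a computable sequence of words $v_e$ such that $v_e=1$ in $G$ if and only if $e\in\emptyset'$. In $G*\langle t\rangle$ put $w_e=[v_e,t]$. Then
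\begin{equation}\label{eq:words}
w_e=1\mbox{ if }e\in\emptyset',\qquad w_e\mbox{ has infinite order if }e\notin\emptyset'.
\end{equation}
Every finitely presented group embeds in a finitely presented group $H$ such that $H_1(H)=\Z$, $H_2(H)=0$ and $H$ is the normal closure of one element \cite[Section 3]{GGS}. Fix such an $H$ containing $G*\langle t\rangle$. By Kervaire's theorem \cite{Ker}, $H$ is the group of a smooth knot $S^{n-2}\subseteq S^n$.

\emph{The model.} Remove from $S^n$ an open ball away from the knot. Join a tubular neighborhood of the knot to the boundary of the remaining ball by a thin $1$-handle. We obtain a PL $n$-ball $Y$ and a PL copy $N\subseteq Y$ of $S^{n-2}\times D^2$, such that $E_1=N\cap\partial Y$ is an $(n-1)$-disc and $\pi_1(\cl(Y\setminus N))=H$. Choose an $(n-1)$-disc $E_0\subseteq\partial Y$ containing $E_1$ in its interior, and put $E'=\cl(\partial Y\setminus E_0)$. These finite data do not depend on $e$ or $\eps$.

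Compute a proper PL arc $b\subseteq Y\setminus N$, with endpoints in $\Int E'$, which represents the conjugacy class of $w_e$ when it is closed up in $E'$. Let $T$ be the closure of the complement in $Y$ of a regular neighborhood of $b$ which misses $N\cup E_0$. By (c) the arc $b$ is unknotted in $Y$, so $T\cong S^{n-2}\times D^2$. We have $N\cap\partial T=E_1$, and $\pi_1(\cl(T\setminus N))=H$ by general position.

Call $\cl(\partial N\setminus E_1)$ and $\cl(\partial T\setminus E_0)$ the \textbf{walls} of $N$ and $T$. Each wall is $S^{n-2}\times S^1$ with an open disc removed, so its fundamental group is $\Z$. For $N$ a generator maps to a meridian in $H$, which has infinite order because it generates $H_1(H)$. For $T$ a generator maps to a conjugate of $w_e^{\pm1}$.

\emph{The profile.} Take an integer $L\geq2/\eps$. Put $t_i=i/L$ and
\[
D_i=\{x\in\partial I^n\mid x_1\geq t_i\},\qquad1\leq i\leq L-1.
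\]
Choose a PL homeomorphism $\theta_0:Y\to I^n$ with $\theta_0(E_1)=D_1$, and put $T_0=I^n$ and $T_1=\theta_0(N)$. For $i=1,\dots,L-2$ choose a PL homeomorphism $\theta_i:T\to T_i$ with
\[
\theta_i(E_0)=D_i,\qquad\theta_i(E_1)=D_{i+1},
\]
and put $T_{i+1}=\theta_i(N)$. Such maps exist by (a), applied in $\partial T_i$ and then in $\Int D_i$; the isotopies extend over a collar. A small perturbation of vertices makes these maps rational, so we can find them by exhaustive search.

For $i\geq1$ we have $T_i\cap\partial I^n=D_i$. The frontier of $T_i$ in $I^n$ is its wall $\cl(\partial T_i\setminus D_i)$, and this wall misses $T_{i+1}$. Triangulate $I^n$ with all $T_i$ as subcomplexes. Define $\psi(v)=x_1(v)$ at boundary vertices and $\psi(v)=\max\{t_i\mid v\in T_i\}$ at interior vertices, and extend linearly. Then $\psi$ is a profile, and
\begin{equation}\label{eq:levels}
\psi\geq t_i\mbox{ on }T_i,\qquad\psi\leq t_i\mbox{ on }\cl(I^n\setminus T_i).
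\end{equation}

\emph{The case $e\notin\emptyset'$.} Let $Z\subseteq T_{L-1}$ correspond to $S^{n-2}\times\{0\}$, and let $\gamma$ generate the fundamental group of the wall of $T_1$. By (\ref{eq:levels}), $\psi\gamma=1/L\leq\eps$ and $\psi\geq1/2$ on $Z$. The space $I^n\setminus Z$ is the union of the chain
\[
\cl(T_0\setminus T_1),\ \dots,\ \cl(T_{L-2}\setminus T_{L-1}),\ T_{L-1}\setminus Z.
\]
Consecutive members meet in a wall, and other pairs are disjoint. The last member has the same fundamental group as its wall, and every other member has group $H$. By (\ref{eq:words}) the group of each wall injects into the groups of both adjacent members. So $\pi_1(I^n\setminus Z)$ is an iterated free product with amalgamation, and $\gamma$ is nontrivial in it. Collapsing the simply connected set $\partial I^n$ does not change the group. Thus $\psi$ is $\eps$-obstructed.

\emph{The case $e\in\emptyset'$.} Let $\Lambda\subseteq Y\setminus N$ be a PL ball obtained from a thin collar of $E'$ by pinching it along $\partial E'$. Since $w_e=1$, the arc $b$ is homotopic in $Y\setminus(N\cup E_0)$, relative to its endpoints, to an arc in the interior of $\Lambda$ relative to $Y$. By (c), a PL homeomorphism of $Y$ fixed on $N\cup E_0$ carries the neighborhood of $b$ into this interior. Let $Y'$ be the preimage of $\cl(Y\setminus\Lambda)$ under this homeomorphism. It is a PL ball, and
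\[
N\subseteq Y'\subseteq T,\qquad Y'\cap\partial T=E_0,\qquad N\cap\partial Y'=E_1 .
\]
Put $Y_0=I^n$ and $Y_i=\theta_i(Y')$ for $1\leq i\leq L-2$. Then $T_{i+1}\subseteq Y_i\subseteq T_i$, and $Y_{i+1}\cap\partial Y_i=D_{i+1}$ for $i\leq L-3$. By (b) each $\cl(Y_i\setminus Y_{i+1})$ is a ball. For $i\geq 1$ the sets $\cl(\partial Y_i\setminus D_i)$ are disjoint $(n-1)$-discs with boundaries $\partial D_i$.

Let $u$ be the identity on $\partial I^n$. By coning, extend it to homeomorphisms of the slices $\{x_1=t_i\}$, $1\leq i\leq L-2$, onto these discs. By coning again, extend it to map each slab $\{t_i\leq x_1\leq t_{i+1}\}$, $i\leq L-3$, onto $\cl(Y_i\setminus Y_{i+1})$, and the slab $\{x_1\geq t_{L-2}\}$ onto $Y_{L-2}$. Since $Y_i\subseteq T_i$ and $T_{i+2}\subseteq Y_{i+1}$, it follows from (\ref{eq:levels}) that $\psi u$ has values in $[t_i,t_{i+2}]$ on the slab which begins at $t_i$. Hence $|\psi u-x_1|\leq2/L\leq\eps$.
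\end{proof}

Next we insert profiles into a closed manifold $M$. Identify $I^n$ with a cube in $M$. If $M$ is PL, we do this by a rational affine map into an $n$-simplex. We estimate distances in the coordinates of this cube, and constants in $O(\cdot)$ depend only on $M$ and the cube. For $k,j\in\N$ put
\[
L_k=[4^{-k}/2,\,4^{-k}],\qquad R_{k,j}=L_k\times(L_{k+j})^{n-1},\qquad A_k=L_k\times\{0\}^{n-1}.
\]
The \textbf{tubes} $R_{k,j}$ are pairwise disjoint. They accumulate only on the segments $A_k$ and at the origin, which they miss. Let $\tau_{k,j}:I^n\to R_{k,j}$ be the product of increasing affine bijections.

Given profiles $\psi_{k,j}$, define a function $\Phi:M\to M\times\R^{n+1}$ by $\Phi(y)=(y,0)$ outside the tubes and
\[
\Phi(\tau_{k,j}(x))=\Bigl(\tau_{k,j}\bigl(\psi_{k,j}(x),x_2,\dots,x_n\bigr),\ 4^{-k-j}\dist(x,\partial I^n)\cdot(1,x)\Bigr).
\]
On the boundary of a tube the two formulas agree. At an interior point the second component is nonzero and determines $x$. So $\Phi$ is injective, and it is continuous on each tube. Let $X(\psi)=\Phi(M)$. We have:
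\begin{equation}\label{eq:near}
\Phi(R_{k,j})\mbox{ and }R_{k,j}\times\{0\}\mbox{ lie within }O(4^{-k-j})\mbox{ of }A_k\times\{0\}\subseteq X(\psi).
\end{equation}
It follows that $X(\psi)$ is compact, although $\Phi$ need not be continuous.

Put $\eps_j=2^{-j-2}$. We say that the profiles \textbf{realize} a family $F=(F_k)$ if $\psi_{k,j}$ is $\eps_j$-obstructed for $j\in F_k$ and $\eps_j$-straight for $j\notin F_k$.

\begin{prop}\label{prop:realize}
Suppose the profiles $\psi_{k,j}$ realize $F$. Then $X(\psi)$ is homeomorphic to $M$ if and only if all $F_k$ are finite. If $M$ is PL, then each oracle which computes a parametrization of $X(\psi)$ computes a bound for $F$.
\end{prop}
\begin{proof}
Suppose all $F_k$ are finite. For $j\notin F_k$ let $u_{k,j}$ witness that $\psi_{k,j}$ is straight. Let $u$ be the bijection of $M$ which equals $\tau_{k,j}u_{k,j}\tau_{k,j}^{-1}$ on these tubes and is the identity elsewhere. On $R_{k,j}$ the function $\Phi u$ differs from $y\mapsto(y,0)$ by $O(4^{-k})$, and by $O(4^{-k}2^{-j})$ if $j\notin F_k$. So only finitely many of these differences exceed any given positive number. Hence $\Phi u$ is a uniform limit of continuous maps. Being a bijection onto $X(\psi)$, it is a homeomorphism.

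For the converse let $j\in F_k$, with witnesses $\gamma:S^i\to I^n$ and $Z$, and write $\tau=\tau_{k,j}$. The image of $\Phi\tau\gamma$ has diameter $O(2^{-j})$. The set $\Phi\tau(\Int I^n)$ is open in $X(\psi)$. So there is a continuous map $X(\psi)\to I^n/\partial I^n$ which sends $\Phi\tau(x)$ to the class of $x$ and everything else to the base point. Therefore every extension of $\Phi\tau\gamma$ to a map $B^{i+1}\to X(\psi)$ meets $\Phi\tau(Z)$. Its first coordinate then varies by at least $4^{-k}/8$.

Now let $h$ be a parametrization. The moduli of uniform continuity of $h$ and $h^{-1}$, together with local contractibility of $M$, give for each $k$ a number $\delta_k>0$ such that every $0$-sphere or loop in $X(\psi)$ of diameter less than $\delta_k$ has an extension on which the first coordinate varies by less than $4^{-k}/8$. This bounds $j$.

An oracle which computes $h$ computes a modulus for $h$. It also computes one for $h^{-1}$, by finding a positive lower bound for $d(h(x),h(x'))$ on the compact set $\{d(x,x')\geq\eps\}$. If $M$ is PL, then by (\ref{eq:contract}) the oracle computes the numbers $\delta_k$, and hence a bound for $F$.
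\end{proof}

\section{Parametrization and recognition of co-c.e.\ manifolds}\label{sec:comp}

Fix a countable dense set $\mathcal R$ of maps $M\to M$. If $M$ is PL, let $\mathcal R$ consist of the simplicial maps between iterated barycentric subdivisions of a rational triangulation. A \textbf{test} for $M$ consists of a set $\T\subseteq\mathcal R\times\mathbb Q_{>0}$ and a function $\omega:\mathbb Q_{>0}\to\mathbb Q_{>0}$ such that $\omega(\eta)\to0$ as $\eta\to0$ and
\[
\rho(\varphi)<\eta\quad\Longrightarrow\quad(\varphi,\eta)\in\T\quad\Longrightarrow\quad\Delta(\varphi)\leq\omega(\eta).
\]
What will matter is how hard it is to see that a pair \emph{fails} the test.

\begin{lem}\label{lem:test}
Each closed manifold has a test. If $M$ is PL, there is a test with $\omega$ computable and $\T$ c.e. If moreover $n\leq3$, there is a test with $\omega$ computable and $\T$ co-c.e.
\end{lem}
\begin{proof}
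By Proposition \ref{prop:dom} we can always take $\T=\{(\varphi,\eta)\mid\rho(\varphi)<\eta\}$. If $M$ is PL, this set is c.e., since the approximate inverse can be sought in $\mathcal R$. By Proposition \ref{prop:linear} we can then take $\omega(\eta)=C\eta$.

Let $n\leq3$. Given $(\varphi,\eta)$, put $r=C\eta$ and $r_i=(5\lambda^2)^ir$. If $r_7\geq r_*$, we accept the pair; in this case $\Delta(\varphi)\leq r_7\diam M/r_*$. Otherwise compute a finite $r$-dense set $\Gamma\subseteq M$ of rational points, and the polyhedra
\[
K_i(x)=\varphi^{-1}(\widehat B(x,r_i)),\qquad x\in\Gamma,\ 0\leq i\leq7.
\]
We accept if they are nonempty and each inclusion $K_i(x)\subseteq K_{i+1}(x)$ is trivial on reduced $H_0$, on $H_2$, and on $\pi_1$ at every base point.

The conditions not involving $\pi_1$ are decidable. Each component of $K_{i+1}(x)$ is a deformation retract of a compact manifold of dimension at most $3$. So its fundamental group is residually finite, by Hempel's theorem and geometrization (see \cite{AFW}). A failure of the condition on $\pi_1$ is thus witnessed by a homomorphism to a finite group. Hence the set $\T$ of accepted pairs is co-c.e.

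Suppose $r_7<r_*$ and $\rho(\varphi)<\eta$. There is a homeomorphism $h$ with $d(\varphi,h)<r$. Then $K_i(x)$ contains $h^{-1}(x)$ and lies in $h^{-1}(\widehat B(x,2r_i))$. By (\ref{eq:contract}) it contracts in $h^{-1}(\widehat B(x,2\lambda^2r_i))\subseteq K_{i+1}(x)$. So the pair is accepted.

Conversely, suppose $r_7<r_*$ and the pair is accepted. Triangulate $M$ with mesh less than $r$. For each simplex $\sigma$ choose $x_\sigma\in\Gamma$ with $\sigma\subseteq\widehat B(x_\sigma,2r)$. If $\sigma'$ is a face of $\sigma$, then $K_i(x_{\sigma'})\subseteq K_{i+1}(x_\sigma)$. So we can define a map $g$ which sends each vertex, edge and triangle $\sigma$ into $K_0(x_\sigma)$, $K_2(x_\sigma)$ and $K_4(x_\sigma)$, respectively.

The boundary of a tetrahedron $\sigma$ is then sent to a $2$-sphere in $K_5(x_\sigma)$. This sphere is null-homologous in its component of $K_6(x_\sigma)$, and that component lifts to the universal cover of a component of $K_7(x_\sigma)$. By the Hurewicz theorem, $g$ extends over $\sigma$ with values in $K_7(x_\sigma)$. Thus $d(\varphi g,\id)\leq2r_7$, and so $\Delta(\varphi)\leq2Cr_7$. In both cases $\Delta(\varphi)$ is at most a fixed multiple of $\eta$.
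\end{proof}

Fix a test, and let $X\subseteq Q$ be an arbitrary compact set. A \textbf{rational map} on $X$ is a map $pa|_X:X\to M$, where $a:Q\to\R^m$ is a polynomial map in finitely many coordinates, with rational coefficients, such that $a(X)\subseteq\Int\Omega$. We code it by $a$. By the Stone--Weierstrass theorem, rational maps are dense among all maps $X\to M$.

Let $f$ be a rational map and let $\eta>0$ be rational. The pair $(f,\eta)$ is \textbf{admissible} if
\[
d(\varphi g,f)<\eta\quad\Longrightarrow\quad(\varphi,2\eta)\in\T
\]
for all rational maps $g:X\to M$ and all $\varphi\in\mathcal R$. Put $\beta(\eta)=\eta+\omega(2\eta)$.

\begin{lem}\label{lem:adm}
Suppose $X$ is homeomorphic to $M$. Let $D(f)$ be the distance from a rational map $f$ to the set of homeomorphisms $X\to M$. Then
\[
D(f)<\eta\quad\Longrightarrow\quad(f,\eta)\mbox{ is admissible}\quad\Longrightarrow\quad D(f)\leq\beta(\eta).
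\]
\end{lem}
\begin{proof}
Let $h$ be a homeomorphism with $d(f,h)<\eta$. If $d(\varphi g,f)<\eta$, then $d(\varphi gh^{-1},\id)<2\eta$, so $(\varphi,2\eta)\in\T$.

Now let $(f,\eta)$ be admissible, and let $h:X\to M$ be any homeomorphism. Choose $\varphi\in\mathcal R$ with $d(\varphi h,f)<\eta$. Then choose a rational map $g$ so close to $h$ that $d(\varphi g,f)<\eta$. We get $\Delta(\varphi)\leq\omega(2\eta)$, and $D(f)\leq d(f,\varphi h)+\Delta(\varphi)\leq\beta(\eta)$.
\end{proof}

An \textbf{$\eps$-refinement} of an admissible pair $(f,\eta)$ is an admissible pair $(f',\eta')$ such that $f'$ is onto, $d(f,f')<\beta(\eta)+\eps$, $\beta(\eta')<\eps$, and
\begin{equation}\label{eq:sep}
d(f'(x),f'(x'))\leq6\beta(\eta')\ \Longrightarrow\ d(x,x')<\eps\qquad\mbox{for all }x,x'\in X.
\end{equation}
The next proposition expresses (\ref{eq:main}) without quantifying over homeomorphisms.

\begin{prop}\label{prop:char}
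A compact set $X\subseteq Q$ is homeomorphic to $M$ if and only if there is an admissible pair and each admissible pair has an $\eps$-refinement for each rational $\eps>0$.
\end{prop}
\begin{proof}
Let $X$ be homeomorphic to $M$. Admissible pairs exist by Lemma \ref{lem:adm}. Given such a pair $(f,\eta)$, the same lemma gives a homeomorphism $h$ with $d(f,h)<\beta(\eta)+\eps/2$. Choose $\eta'$ so small that $\beta(\eta')<\eps/2$ and that $d(h(x),h(x'))\leq8\beta(\eta')$ implies $d(x,x')<\eps$. Choose a rational map $f'$ with $d(f',h)<\eta'$, close enough to $h$ to be homotopic to it. Then $f'$ has nonzero degree modulo $2$, so it is onto. Since $\eta'\leq\beta(\eta')$, the pair $(f',\eta')$ is an $\eps$-refinement.

Conversely, start with an admissible pair $(f_0,\eta_0)$. Write $b_i=\beta(\eta_i)$, and let $(f_{i+1},\eta_{i+1})$ be a $\min\{b_i/2,2^{-i}\}$-refinement of $(f_i,\eta_i)$. Then $b_{i+1}<b_i/2$ and $d(f_i,f_{i+1})<3b_i/2$. So the maps $f_i$ converge to a map $f$ with
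\begin{equation}\label{eq:rate}
d(f,f_i)\leq3b_i.
\end{equation}
As a uniform limit of surjections from a compact space, $f$ is onto. If $f(x)=f(x')$, then (\ref{eq:rate}) and (\ref{eq:sep}) give $d(x,x')<2^{1-i}$ for all $i\geq1$. So $f$ is a homeomorphism.
\end{proof}

\begin{cor}\label{cor:upper}
Let $M$ be PL. Let $O$ be an oracle which computes $\emptyset'$, or any oracle if $n\leq3$. Suppose $O$ computes a name of $X\subseteq Q$. Then (\ref{eq:main}) is $\Pi^0_3$ relative to $O$, uniformly in an index of the name. If it holds, then $X$ has an $O'$-computable parametrization.
\end{cor}
\begin{proof}
By Lemma \ref{lem:test} there is a test with $\omega$ computable and $\T$ co-c.e.\ in $O$. The following conditions are c.e.\ in $O$, since each of them says that $X$ or $X\times X$ lies in an effectively open set: that a code defines a rational map; the strict inequalities between maps used above; and (\ref{eq:sep}).

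A rational map $f$ fails to be onto if and only if there are a rational point $y\in M$ and a rational $c>0$ such that $d(f(x),y)>c$ for all $x\in X$. So, for rational maps, both surjectivity and admissibility are co-c.e.\ in $O$. Hence ``admissible pair'' and ``$\eps$-refinement'' are Boolean combinations of $O$-c.e.\ conditions. This makes the criterion of Proposition \ref{prop:char} a $\Pi^0_3$ condition relative to $O$.

If the criterion holds, then $O'$ finds the pairs $(f_i,\eta_i)$ by search, and by (\ref{eq:rate}) it computes $f$. For $y\in M$ the singleton $\{x\in X\mid f(x)=y\}$ is co-c.e.\ relative to $O'$ and $y$, uniformly in $y$. Since $Q$ is effectively compact, $f^{-1}$ is $O'$-computable.
\end{proof}

For the lower bounds it remains to realize families effectively.

\begin{lem}\label{lem:effective}
Let $M$ be PL. Uniformly in an index of $F$, the family $F$ can be realized so that:
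\begin{enumerate}[\rm(1)]
\item $X(\psi)$ is computable, if $F$ is uniformly decidable;
\item $X(\psi)$ is computable, if $F$ is uniformly co-c.e.\ and $n\geq5$;
\item $X(\psi)$ has a computable dense sequence, if $F$ is uniformly co-c.e.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) let $\psi_{k,j}$ be the $\eps_j$-fold if $j\in F_k$, and $x_1$ otherwise. For (2) compute $e$ such that $e\in\emptyset'$ if and only if $j\notin F_k$, and apply Proposition \ref{prop:knot} with $\eps=\eps_j$. In both cases the profiles are uniformly computable. If we leave the tubes with $k+j>t$ undistorted, we get the image of $M$ under a computable map. By (\ref{eq:near}) it is within Hausdorff distance $O(4^{-t})$ of $X(\psi)$. So $X(\psi)$ is computable.

For (3) list the rational points $z_0,z_1,\dots$ of $\Int I^n$. If $j\in F_k$, let $\psi_{k,j}$ be the fold $\psi_{\eps_j}$. Suppose instead that $j$ is enumerated into the complement of $F_k$ at stage $s$. Since $n\geq2$, any finite sequence of distinct interior points of $I^n$ can be moved to any other such sequence of the same length. So we can find a rational PL homeomorphism $v$ of $I^n$, fixed on the boundary, such that $x_1(v(z_l))=\psi_{\eps_j}(z_l)$ for all $l\leq s$. Put $\psi_{k,j}=x_1\circ v$. This profile is straight, as $u=v^{-1}$ shows.

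To compute $\psi_{k,j}(z_l)$, it is enough to run the enumeration for $l$ stages. The points $\Phi(\tau_{k,j}(z_l))$, together with the points $(y,0)$ for rational $y\in M$ outside the tubes, form a computable dense sequence.
\end{proof}

We can now prove the main results. When necessary we place $X(\psi)$ in $Q$ by a fixed rational affine embedding.

\begin{thm}\label{thm:param}
Let $M$ be a closed PL manifold of dimension $n\geq2$.
\begin{enumerate}[\rm(1)]
\item Each semicomputable copy of $M$ in a computable metric space, and in particular each co-c.e.\ copy in a locally computable one, has a $\emptyset''$-computable parametrization. If $n\leq3$, it has a $\emptyset'$-computable one.
\item There is a computable copy of $M$ in a Euclidean space such that each oracle computing a parametrization of it computes $\emptyset'$. If $n\geq5$, the same holds with $\emptyset''$ in place of $\emptyset'$.
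\end{enumerate}
\end{thm}
\begin{proof}
For (1), transfer the copy to $Q$ by $\iota$ and apply Corollary \ref{cor:upper} with $O=\emptyset'$, or with $O=\emptyset$ if $n\leq3$. For (2), realize the families of Lemma \ref{lem:families}(2) and (3) by Lemma \ref{lem:effective}(1) and (2), respectively, and apply Proposition \ref{prop:realize}.
\end{proof}

\begin{thm}\label{thm:index}
Let $M$ be a closed PL manifold of dimension $n\geq2$. The set
\[
\{e\in\N\mid X_e\mbox{ is homeomorphic to }M\}
\]
is $\Pi^0_3$-complete if $n\leq3$ and $\Pi^0_4$-complete if $n\geq5$. If $n=4$, it is $\Pi^0_4$ and $\Pi^0_3$-hard.
\end{thm}
\begin{proof}
The upper bounds follow from Corollary \ref{cor:upper}, because $\Pi^0_3$ relative to $\emptyset'$ is $\Pi^0_4$. Hardness follows from Lemma \ref{lem:families}(1), Lemma \ref{lem:effective}(1) and (2), and Proposition \ref{prop:realize}.
\end{proof}

\begin{thm}\label{thm:polish}
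Let $M$ be a closed PL manifold of dimension $n\geq2$. Each computable Polish space homeomorphic to $M$ has a $\emptyset''$-computable parametrization. For some such space, each oracle computing a parametrization computes $\emptyset''$. The set
\[
\{e\in\N\mid P_e\mbox{ is defined and homeomorphic to }M\}
\]
is $\Pi^0_4$-complete.
\end{thm}
\begin{proof}
Let $Y_e\subseteq Q$ be the closure of $\{\iota(\alpha_i)\mid i\in\N\}$, where $(\alpha_i)$ is the dense sequence of $P_e$. That a rational ball contains none of these points is a $\Pi^0_1$ condition. So $\emptyset'$ computes a name of $Y_e$, uniformly in $e$.

The space $P_e$ is compact if and only if it is totally bounded, which is a $\Pi^0_3$ condition. In that case $\iota$ maps it homeomorphically onto $Y_e$. Both upper bounds now follow from Corollary \ref{cor:upper} with $O=\emptyset'$.

A compact subset of a Euclidean space with a computable dense sequence is a computable Polish space. So both lower bounds follow from Lemma \ref{lem:families}(1) and (3), Lemma \ref{lem:effective}(3) and Proposition \ref{prop:realize}.
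\end{proof}

\begin{thm}\label{thm:borel}
Let $M$ be a closed topological manifold of dimension $n\geq2$. In the space of nonempty compact subsets of $Q$ with the Hausdorff metric, the sets homeomorphic to $M$ form a $\mathbf{\Pi}^0_3$-complete family.
\end{thm}
\begin{proof}
Fix any test. The conditions on $X$ which were c.e.\ in the proof of Corollary \ref{cor:upper} are now open, and those which were co-c.e.\ are relatively closed. So the criterion of Proposition \ref{prop:char} defines an $F_{\sigma\delta}$ set.

For $F\in2^{\N\times\N}$ take the profiles from the proof of Lemma \ref{lem:effective}(1). By (\ref{eq:near}) the set $X(\psi)$ depends continuously on $F$. Hardness follows from Proposition \ref{prop:realize} and Lemma \ref{lem:families}(1).
\end{proof}

\section{Conclusion}

A co-c.e.\ sphere is computable as a set, and two jumps always suffice to recover a homeomorphism with the standard sphere. The same is true of every closed PL manifold, even if the copy is given only as a computable Polish space. The two jumps have different origins. One of them decides which maps are close to homeomorphisms. For co-c.e.\ sets, the other is needed only to see that a map fails a test. Residual finiteness removes it in dimensions $2$ and $3$, and knot groups show that it cannot be removed in dimensions $5$ and higher.

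Theorems \ref{thm:polish} and \ref{thm:borel} are exact in dimension $4$, but Theorems \ref{thm:param} and \ref{thm:index} leave a gap of one jump there. The proof of Proposition \ref{prop:knot} uses $n\geq5$ only to obtain the knot. It would close the gap if the group of some smooth $2$-knot contained a computable sequence of words satisfying (\ref{eq:words}). The question whether a $2$-knot group can have unsolvable word problem was raised in \cite{GGS}. We have also not treated cells or other manifolds with boundary, for which relative versions of the results of Section \ref{sec:inverse} would be required.

\end{document}
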